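# Skeleton flow maps are Poisson: a proof by transvections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alishah, Duarte and Peixe proved that the piecewise linear maps describing a conservative polymatrix replicator near its edge–vertex heteroclinic network are Poisson maps. We give a short, self-contained proof by linear algebra. At a vertex, the linear first integrals of the skeleton flow serve as coordinates on all adjacent sections, and in these coordinates the flow map is the identity. Crossing an edge changes the coordinates by a symplectic transvection. The argument also gives a product formula for the flow maps and shows that no equilibrium is needed.

## 1. Introduction

### Known results

A polymatrix replicator is a flow on a product of simplices. Alishah and Duarte [3] showed that the *conservative* ones are Hamiltonian for a certain Poisson structure. Alishah, Duarte and Peixe [2] showed, under a regularity assumption, that the Poincaré maps along paths of edges converge after logarithmic rescaling to linear maps, the *skeleton flow maps*.

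The main theorem of their later paper [1, Theorem 6.17] concerns the conservative case. The section attached to an edge receives a Dirac bracket from each endpoint of the edge. The theorem says that these two brackets agree and that the skeleton flow maps preserve them.

The only proof I know is the original one, which has three stages. Numbering refers to the arXiv version of [1].

1. The skeleton vector field is shown to be Hamiltonian by passing to the limit in the rescaled vector field, Hamiltonian and Poisson tensor (Proposition 6.1 and Lemmas 5.11, 6.7, 6.9).
2. Poincaré maps of Hamiltonian flows on general Poisson manifolds are shown to be Poisson (Proposition 3.11). This is applied to two cosymplectic foliations at each vertex (Lemma 6.11, Proposition 6.15).
3. A Poisson diffeomorphism is built between open subsets of adjacent sectors, and its effect on the constraints is computed (Lemmas 6.18, 6.19). The two Dirac brackets are then compared through this map and further translations.

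Related piecewise linear Hamiltonian flows have been studied on symplectic spaces, for zero-sum games by van Strien [4] and Ostrovski and van Strien [5], and for convex polytopes by Chaidez and Hutchings [6]. Biggar and Papadimitriou [7] write return maps of best-response dynamics as products of matrices attached to arcs. To my knowledge, none of these works contains the theorem of [1].

### What is new

Section 3 proves the full theorem, for the same brackets, from the definitions alone. The idea is to describe the linear functions on every section by vectors in one fixed space, the tangent space of the polytope, which carries one fixed skew form. Stage 1 is then replaced by transposing a matrix. Stage 2 is not needed, because the map at a vertex becomes the identity. Stage 3 is replaced by the one-line fact that a transvection preserves a skew form.

Section 4 gives two by-products that are not in [1]. Every skeleton flow map is the inverse transpose of an explicit product of symplectic transvections. Also, the theorem extends to games with no formal equilibrium, where the Hamiltonian used in [1] does not exist.

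The ingredients are classical. The Dirac bracket is from [8], and symplectic transvections are treated in [9]. The fact that the Dirac correction vanishes on first integrals is standard and also appears in [1, Remark 3.9]. Our choice of linear functions is suggested by the result of [3] that the replicator's Poisson structure is constant in log-ratio coordinates. No result from these sources is assumed in the proof.

## 2. Definitions and statement

This section recalls the objects of [1]. We identify a vector $a\in\mathbb R^n$ with the linear function $a(y)=a^ty$, and write $e_1,\dots,e_n$ for the standard basis.

### The game

Partition $\{1,\dots,n\}$ into groups $[1],\dots,[p]$. Let $\Gamma$ be the set of $x\in\mathbb R^n_{\ge0}$ whose entries sum to $1$ in each group. The polymatrix replicator with payoff matrix $A$ is the system on $\Gamma$ given by
$$
\dot x_i=x_i\Big((Ax)_i-\sum_{k\in[\alpha]}x_k(Ax)_k\Big),\qquad i\in[\alpha].
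$$
It is *conservative* if its payoff matrix can be chosen so that:

- $A=A_0D$, where $A_0$ is skew-symmetric and $D$ is diagonal, with a constant entry $\lambda_\alpha\neq0$ on each group $[\alpha]$;
- there is a *formal equilibrium*, that is, a vector $q\in\mathbb R^n$ whose entries sum to $1$ in each group and for which $Aq$ is constant on each group.

Fix such $A,A_0,D,q$. The choice of payoff matrix is harmless. If $A'$ gives the same vector field, then $(A-A')x$ is constant on each group for all $x$ in the affine hull of $\Gamma$. So $A'$ has the same formal equilibria and gives the same vectors $\chi^v$ below.

### Vertices

A vertex of $\Gamma$ has the form $v=e_{j_1}+\dots+e_{j_p}$ with $j_\alpha\in[\alpha]$. Put
$$
U_v=\{y\in\mathbb R^n: y_{j_1}=\dots=y_{j_p}=0\},
$$
and define $E_v:\mathbb R^n\to U_v\subset\mathbb R^n$ by $(E_vz)_i=z_{j_\alpha}-z_i$ for $i\in[\alpha]$. The *skeleton vector field*, the Poisson matrix and the Hamiltonian on $U_v$ are
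$$
\chi^v=E_vAv,\qquad B_v=E_vA_0E_v^t,\qquad \eta(y)=(Dq)^ty. \tag{1}
$$
(In [1] the $p$ zero rows of $E_v$ are deleted.) We write $\{f,h\}_v=\nabla f^{\,t}B_v\nabla h$ for the resulting bracket on $U_v$.

### Edges and flow maps

If $\gamma$ is an edge joining $v$ to $w$, then $w-v=e_s-e_r$ with $r,s$ in the same group. The edge is *flowing*, written $\gamma:v\to w$, if $\chi^v_s<0<\chi^w_r$. In that case put
$$
g_\gamma=w-v,\qquad U_\gamma=U_v\cap U_w .
$$
As a function, $g_\gamma$ equals $y_s$ on $U_v$ and $-y_r$ on $U_w$. So the *section* $U_\gamma$ is the hyperplane $\{g_\gamma=0\}$ in each of these spaces, and
$$
g_\gamma(\chi^v)\ne0,\qquad g_\gamma(\chi^w)\neq0. \tag{2}
$$

If a flowing edge $\gamma$ ends at $v$ and a flowing edge $\gamma'$ starts at $v$, define
$$
L_{\gamma,\gamma'}:U_\gamma\to U_{\gamma'},\qquad L_{\gamma,\gamma'}(y)=y-\frac{g_{\gamma'}(y)}{g_{\gamma'}(\chi^v)}\,\chi^v .
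$$
A *heteroclinic path* is a sequence $\xi=(\gamma_0,\dots,\gamma_m)$ of flowing edges $\gamma_i:v_i\to v_{i+1}$. Its *skeleton flow map* is
$$
\pi_\xi=L_{\gamma_{m-1},\gamma_m}\circ\dots\circ L_{\gamma_0,\gamma_1}:U_{\gamma_0}\to U_{\gamma_m}.
$$

### The brackets on a section

Let $v$ be either endpoint of a flowing edge $\gamma$, and let $g=g_\gamma$. The Dirac bracket on $U_v$ for the constraints $\eta$ and $g$ is
$$
\{f,h\}_{v,\gamma}=\{f,h\}_v+\frac{\{f,\eta\}_v\,\{h,g\}_v-\{h,\eta\}_v\,\{f,g\}_v}{\{g,\eta\}_v}. \tag{3}
$$
The denominator is nonzero by (2) and identity (4) below. Since $\{g,h\}_{v,\gamma}=0$ for all $h$, the bracket restricts to $U_\gamma$, and we regard it as a bracket there. It is skew with constant coefficients, so it is Poisson.

**Theorem.** *For a conservative polymatrix replicator the following hold.*

**(a)** *For every flowing edge $\gamma:v\to w$, the brackets $\{\cdot,\cdot\}_{v,\gamma}$ and $\{\cdot,\cdot\}_{w,\gamma}$ on $U_\gamma$ coincide.*

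**(b)** *For every heteroclinic path $\xi=(\gamma_0,\dots,\gamma_m)$, the map $\pi_\xi:U_{\gamma_0}\to U_{\gamma_m}$ is Poisson for these brackets.*

This contains [1, Theorem 6.17]. The presentation there differs in three ways, none of which affects the brackets.

- The second constraint is $y_s$ or $y_r$, that is, $\pm g$. The sign cancels in (3).
- The bracket is first defined on a parallel hyperplane and then translated to the section. Translation does not change constant coefficients.
- Brackets and maps are restricted to open cones in the spaces $U_\gamma$. Both (a) and (b) pass to open subsets.

The theorem also contains [1, Theorem 6.20], on the return map to a structural set of edges. By definition, that map equals some $\pi_\xi$ on each open piece of its domain.

## 3. Proof

Let $T\subset\mathbb R^n$ be the space of vectors whose entries sum to $0$ in each group. It contains every $g_\gamma$. Put
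$$
\omega(a,b)=a^tA_0b,\qquad N_v=\{a\in T: a^tAv=0\}.
$$

**Lemma 1 (vertices).** *Let $v$ be either endpoint of a flowing edge $\gamma$.*

1. *Every $a\in N_v$ satisfies $a(\chi^v)=0$.*
2. *For $a,b\in N_v$ we have $\{a,b\}_{v,\gamma}=\omega(a,b)$.*
3. *Every linear function on $U_\gamma$ is the restriction of some $a\in N_v$.*

*Proof.* By the definition of $E_v$,
$$
E_v^tu=\sum_\alpha\Big(\sum_{i\in[\alpha]}u_i\Big)e_{j_\alpha}-u .
$$
Hence $E_v^ta=-a$ for $a\in T$, and $E_v^tDq=D(v-q)$. Also $a^tAq=0$ for $a\in T$, because $Aq$ is constant on each group. Substituting in (1) gives, for all $a,b\in T$,
$$
\{a,b\}_v=\omega(a,b),\qquad \{a,\eta\}_v=-a^tAv=a(\chi^v). \tag{4}
$$
This proves part 1. It also proves part 2, since the numerator in (3) vanishes for $a,b\in N_v$.

For part 3, represent the function by any $a\in\mathbb R^n$. Change the entries $a_{j_1},\dots,a_{j_p}$ so that $a\in T$. Then add a multiple of $g_\gamma$ so that $a(\chi^v)=0$, which is possible by (2). Neither step changes the function on $U_\gamma$, and now $a\in N_v$ by (4). ∎

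Let $\gamma:v\to w$ be a flowing edge. The vector $g=w-v$ is supported in a single group $[\alpha]$, and $g^tAw\ne0$ by (2) and (4). Define the *transvection* $\tau_\gamma:T\to T$ by
$$
\tau_\gamma a=a+\kappa\,\omega(a,g)\,g,\qquad \kappa=-\frac{\lambda_\alpha}{g^tAw}. \tag{5}
$$

**Lemma 2 (edges).** *The map $\tau=\tau_\gamma$ preserves $\omega$ and sends $N_v$ into $N_w$. For each $a\in T$, the functions $\tau a$ and $a$ agree on $U_\gamma$.*

*Proof.* Since $\omega$ is skew,
$$
\omega(\tau a,\tau b)=\omega(a,b)+\kappa\,\omega(a,g)\big(\omega(b,g)+\omega(g,b)\big)=\omega(a,b).
$$
Since $Aw=Av+A_0Dg=Av+\lambda_\alpha A_0g$,
$$
(\tau a)^tAw=a^tAv+\omega(a,g)\big(\lambda_\alpha+\kappa\,g^tAw\big)=a^tAv .
$$
The last claim holds because $g$ vanishes on $U_\gamma$. ∎

**Proof of the Theorem.** The brackets have constant coefficients and the maps are linear, so it suffices to test both claims on linear functions. By Lemma 1(3), we may take these in $N_v$, where $v$ is either endpoint of the edge in question.

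(a) For $a,b\in N_v$, Lemmas 1(2) and 2 give, on $U_\gamma$,
$$
\{a,b\}_{v,\gamma}=\omega(a,b)=\omega(\tau a,\tau b)=\{\tau a,\tau b\}_{w,\gamma}=\{a,b\}_{w,\gamma}.
$$

(b) Let $\gamma$ end and $\gamma'$ start at $v$, and let $a,b\in N_v$. The map $L=L_{\gamma,\gamma'}$ moves points along $\chi^v$, so $a\circ L=a$ and $b\circ L=b$ by Lemma 1(1). By Lemma 1(2),
$$
\{a\circ L,\,b\circ L\}_{v,\gamma}=\omega(a,b)=\{a,b\}_{v,\gamma'}\circ L .
$$
Thus each factor of $\pi_\xi$ is Poisson. By (a), consecutive factors use the same bracket on their common section, so $\pi_\xi$ is Poisson. ∎

## 4. Complements

Nothing in this section is needed for the Theorem.

### Energy levels

As in the proof of Lemma 1(3), every linear function on $U_v$ is represented by a vector in $T$. So (4) gives
$$
\{f,\eta\}_v=df(\chi^v)\quad\text{for every smooth } f \text{ on } U_v. \tag{6}
$$
Taking $f=\eta$ gives $\eta(\chi^v)=0$, and hence $\eta\circ\pi_\xi=\eta$. By (3), $\eta$ has zero Dirac bracket with every function. Therefore $\pi_\xi$ also restricts to a Poisson map between corresponding level sets of $\eta$.

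### A product formula

If $v$ is an endpoint of a flowing edge $\gamma$, then $N_v$ is a hyperplane in $T$, since $g_\gamma\notin N_v$. So $N_v$ and $U_\gamma$ both have dimension $n-p-1$, and Lemma 1(3) identifies $N_v$ with the dual of $U_\gamma$.

**Proposition 3.** *Let $\xi=(\gamma_0,\dots,\gamma_m)$ be a heteroclinic path with $\gamma_i:v_i\to v_{i+1}$. Under these identifications, $\pi_\xi$ is the inverse transpose of*
$$
\tau_\xi=\tau_{\gamma_m}\circ\dots\circ\tau_{\gamma_1}:N_{v_1}\to N_{v_{m+1}} .
$$

*Proof.* Let $1\le i\le m$ and $a\in N_{v_i}$. Lemmas 1(1) and 2 give $\tau_{\gamma_i}a\in N_{v_{i+1}}$ and $(\tau_{\gamma_i}a)\circ L_{\gamma_{i-1},\gamma_i}=a$ on $U_{\gamma_{i-1}}$. By induction, $(\tau_\xi a)\circ\pi_\xi=a$ on $U_{\gamma_0}$ for all $a\in N_{v_1}$. ∎

### Games without a formal equilibrium

By (6), the bracket (3) can be written without $\eta$:
$$
\{f,h\}_{v,\gamma}=\{f,h\}_v+\frac{df(\chi^v)\,\{h,g\}_v-dh(\chi^v)\,\{f,g\}_v}{g(\chi^v)}. \tag{7}
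$$

**Proposition 4.** *Let $A=A_0D$, where $A_0$ is skew-symmetric and $D$ is diagonal and constant on each group. Zero entries of $D$ are allowed, and no formal equilibrium is assumed. Then the Theorem holds for the brackets (7), and Proposition 3 holds as well.*

*Proof.* Formula (7) is skew, has constant coefficients and vanishes for $f=g$. So it defines a Poisson bracket on $U_\gamma$. The identities $\{a,b\}_v=\omega(a,b)$ and $a(\chi^v)=-a^tAv$ in (4) do not involve $q$, and with (7) they give Lemma 1. The remaining arguments neither use $q$ nor divide by any $\lambda_\alpha$. ∎

This class of games is strictly larger. Take $p=1$ and $A$ skew-symmetric and invertible, which is the generic zero-sum game with an even number of strategies. A formal equilibrium would satisfy $Aq=c\,(1,\dots,1)^t$ with $c=q^tAq=0$. This forces $q=0$, contradicting $\sum_i q_i=1$.

### A check against the example of [1]

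In [1, Section 7] the groups are $\{1,\dots,5\}$ and $\{6,7\}$, and $D=I$. The matrix $A$ is skew-symmetric, and its nonzero entries above the diagonal are
$$
A_{12}=A_{23}=A_{34}=A_{45}=A_{57}=1,\qquad A_{17}=-1 .
$$
Take the edge from $v=e_1+e_6$ to $w=e_1+e_7$. Then $g=e_7-e_6$, and (5) reads $\tau a=a+(a_1-a_5)g$. The coordinates on $U_\gamma$ have the following representatives.

| function | in $N_v$ | in $N_w$ (image under $\tau$) |
|---|---|---|
| $y_2$ | $e_2-e_1+g$ | $e_2-e_1$ |
| $y_3$ | $e_3-e_1$ | $e_3-e_1-g$ |
| $y_4$ | $e_4-e_1$ | $e_4-e_1-g$ |
| $y_5$ | $e_5-e_1$ | $e_5-e_1-2g$ |

On either set of representatives, $\omega$ has the matrix
$$
\begin{pmatrix}0&1&0&-1\\-1&0&1&0\\0&-1&0&1\\1&0&-1&0\end{pmatrix}.
$$
This is the nonzero block of the Dirac matrix computed in [1] for this pair of vertices.

## References

[1] H. N. Alishah, P. Duarte, T. Peixe, *Asymptotic dynamics of Hamiltonian polymatrix replicators*, arXiv:2102.12008.

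[2] H. N. Alishah, P. Duarte, T. Peixe, *Asymptotic Poincaré maps along the edges of polytopes*, Nonlinearity 33 (2020); arXiv:1411.6227.

[3] H. N. Alishah, P. Duarte, *Hamiltonian evolutionary games*, J. Dyn. Games 2 (2015); arXiv:1404.5900.

[4] S. van Strien, *Hamiltonian flows with random-walk behavior originating from zero-sum games and fictitious play*, arXiv:0906.2058.

[5] G. Ostrovski, S. van Strien, *Piecewise linear Hamiltonian flows associated to zero-sum games: transition combinatorics and questions on ergodicity*, arXiv:1011.2018.

[6] J. Chaidez, M. Hutchings, *Computing Reeb dynamics on 4d convex polytopes*, arXiv:2008.10111.

[7] O. Biggar, C. Papadimitriou, *Computing stable limit cycles of learning in games*, arXiv:2602.11315.

[8] P. A. M. Dirac, *Lectures on Quantum Mechanics*, Yeshiva University, New York, 1964.

[9] E. Artin, *Geometric Algebra*, Interscience, New York, 1957, Chapter III.
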